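\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\G}{\mathbb G}
\newcommand{\no}{\nabla_0}

\begin{document}

\title[A short proof of the defect relation]
{A Short Proof of the Defect Relation for Quasimeromorphic Mappings
on $\mathbb H$-type Carnot Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the defect relation of I.~Markina and
S.~Vodopyanov for quasimeromorphic mappings of an $\mathbb H$-type
Carnot group, and of its version for the unit ball. The lifting of
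curves and the module inequalities are replaced by three integral
estimates and one choice of a test function.
\end{abstract}

\maketitle

\section*{Introduction}

By the Picard theorem, a nonconstant meromorphic function in the plane
omits at most two values. The defect relations of R.~Nevanlinna and
L.~Ahlfors~\cite{Ahl} say more: if we measure how far the number of
$a$-points in a large disk falls below its average, then the sum of
these relative deficits over any finite set of values is asymptotically
at most two. For the quasiregular mappings of $\mathbb R^n$, introduced
by Yu.~G.~Reshetnyak~\cite{Resh}, S.~Rickman proved a Picard
theorem~\cite{R80}, then a defect relation~\cite{R81}, and finally its
sharp form~\cite[Chapter~V]{Rbook}, \cite{R95}. I.~Markina and
S.~Vodopyanov~\cite{MV} carried the sharp form over to $\mathbb H$-type
Carnot groups. Their proof follows that of Rickman. It lifts radial
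curves, cuts the liftings into parts, proves the measurability of
functions counting extremal sequences of liftings, and balances several
module estimates against each other.

Simpler proofs of Rickman's Picard theorem, based on potential theory,
were found by A.~Eremenko and J.~Lewis~\cite{EL}, by
J.~Lewis~\cite{Le}, and by M.~Bonk and P.~Poggi-Corradini~\cite{BP};
see~\cite{KO,KZ} for recent extensions. These works deal with omitted
values. To our knowledge, all proofs of the defect relation in
dimensions above two still go through the lifting of curves.

Here we prove the defect relation by integral estimates. Surround the
given values $a_j$ by disjoint balls. The difference between the number
of $a_j$-points and its average is controlled by the gradient of the
logarithmic potential of the $j$-th ball, pulled back by the mapping.
This gradient admits a good bound on every small ball of the domain that
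is not more than half filled by the preimage of the $j$-th ball. The
preimages are disjoint, so on each small ball the bound can fail for
only one $j$. We discard, for each $j$, the small balls where it fails,
and test against a cut-off function of the union of the others. Away
from the boundary, each small ball then enters the estimate for a
bounded number of indices $j$, however many values there are.

Several ingredients come from earlier work. The summation of local
estimates over a covering, and the use of a Borel-type growth lemma, are
as in~\cite{Rbook,MV}. Logarithmic potentials with disjoint supports,
and the principle that only a few of them matter near a given point, go
back to A.~Eremenko and M.~Sodin~\cite{ES} and to~\cite{EL}. The closest
model for working with integral inequalities alone is~\cite{BP}.
Lemma~\ref{compare} is a variant of the comparison of averages of
P.~Mattila and S.~Rickman~\cite{MR}; compare also~\cite{Pa}.
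Lemma~\ref{local} adapts J.~Moser's logarithmic estimate~\cite{Mo}, and
similar gradient bounds are familiar for $p$-superharmonic
functions~\cite{Li}. The step that appears to be new is
Proposition~\ref{main}. No result proved in~\cite{MV} is used.

Section~1 contains the definitions and the standard facts that we quote.
Section~2 treats the push-forward of a function, and Section~3 the three
integral estimates. They are combined in Section~4. Sections~5 and~6
finish the proofs of the two theorems below.

The main theorem is the following. The counting function $n(r,a)$ and
the averages $\nu(r,1)$ and $A(r)$ are defined in Section~1.

\begin{theorem}[\cite{MV}]\label{T1}
Let $\G$ be an $\mathbb H$-type Carnot group of homogeneous dimension
$Q$, and let $f:\G\to\overline\G$ be nonconstant and
$K$-quasimeromorphic. There is a set $E\subset[1,\infty)$ with
$\int_E dr/r<\infty$ such that, for any distinct points
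$a_0,\ldots,a_q\in\overline\G$,
\begin{equation}\label{defect}
\limsup_{r\to\infty,\ r\notin E}\ \sum_{j=0}^q
\Big(1-\frac{n(r,a_j)}{\nu(r,1)}\Big)_+\le C(Q,K).
\end{equation}
\end{theorem}

An omitted value contributes $1$ to the sum, so the Picard theorem
follows.

\begin{corollary}
A nonconstant $K$-quasimeromorphic mapping $f:\G\to\overline\G$ omits at
most $C(Q,K)$ values.
\end{corollary}

With a different covering, the same argument gives the second theorem
of~\cite{MV}.

\begin{theorem}[\cite{MV}]\label{T2}
Let $f:B(0,1)\to\overline\G$ be nonconstant and $K$-quasimeromorphic,
and suppose that $\limsup_{r\to1}(1-r)A(r)^{1/(Q-1)}=\infty$. There is a
set $E\subset(0,1)$ with
$$\liminf_{r\to1}\frac{\mes_1(E\cap[r,1))}{1-r}=0$$
such that \eqref{defect} holds, with $r\to1$ in place of $r\to\infty$,
for any distinct points $a_0,\ldots,a_q\in\overline\G$.
\end{theorem}

\section{Notations and definitions}

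Let $\G$ be a two-step Carnot group whose Lie algebra is an orthogonal
sum $V_1\oplus V_2$. It is of \emph{$\mathbb H$-type} if the operators
$J_Z$ on $V_1$, given by $\langle J_ZX,Y\rangle=\langle Z,[X,Y]\rangle$,
satisfy $J_Z^2=-\|Z\|^2\,\mathrm{Id}$ for all $Z\in V_2$. We put
$Q=\dim V_1+2\dim V_2$ and $\overline\G=\G\cup\{\infty\}$. The
horizontal gradient is denoted by $\no$, and $W^1_Q$ is the
corresponding Sobolev space.

We use the homogeneous norm associated with the fundamental solution of
the sub-Laplacian. For $x=\exp(X+Z)$, the norm $|x|$ is a fixed multiple
of $(\|X\|^4+16\|Z\|^2)^{1/4}$ \cite{Ka}, and $d(x,y)=|x^{-1}y|$ is a
metric~\cite{Cy}. Balls $B(x,r)$ are open and taken in this metric. We
write $B(r)=B(0,r)$ and $tB(x,r)=B(x,tr)$. The Haar measure is
normalized by $\mes B(x,r)=r^Q$.

The letters $C$ and $c$ stand for positive constants depending only on
$\G$ and $K$. The $\mathbb H$-type algebras are classified by Clifford
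modules, so there are finitely many of them for each $Q$, up to
isometric isomorphism. Hence these constants may be taken to depend only
on $Q$ and $K$. Constants $C_*$ may also depend on the spheres in the
target that are under consideration.

The \emph{cut-off function} of a pair $B(x,s)\subset B(x,s')$, $s<s'$,
is $\eta=\min\{1,(s'-d(x,\cdot))_+/(s'-s)\}$. It satisfies
\begin{equation}\label{cut}
|\no\eta|\le\frac{C}{s'-s},\qquad
\|\no\eta\|_Q^Q\le C\Big(\frac{s'}{s'-s}\Big)^{Q-1}.
\end{equation}

\subsection{Polar coordinates and the Trudinger inequality}

\begin{theorem}[\cite{BT}]
There are a Radon measure $\sigma^\star$ on $S=\{|\xi|=1\}$ and, for
$\sigma^\star$-almost every $\xi$, a smooth horizontal curve
$s\mapsto\varphi(s,\xi)$ with $\varphi(1,\xi)=\xi$ and
$|\varphi(s,\xi)|=s$, such that
$$\int_\G h\,dy=\int_S\int_0^\infty
h(\varphi(s,\xi))\,s^{Q-1}\,ds\,d\sigma^\star(\xi)$$
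for Borel functions $h\ge0$. Along this curve the horizontal gradient of
the norm has constant length $\upsilon(\xi)>0$, and the speed of the
curve is $1/\upsilon(\xi)$.
\end{theorem}

Let $\kappa=\int_S\upsilon^Q\,d\sigma^\star$, and let $\sigma$ be the
probability measure $\kappa^{-1}\upsilon^Q\sigma^\star$. With a ball
$B(a,\delta)$ in the target we associate the potential and the rays
$$u(y)=\ln^+\frac{\delta}{d(a,y)},\qquad
\gamma_\xi(t)=a\,\varphi(\delta e^{-t},\xi),\quad t\ge0 .$$
Then $u(\gamma_\xi(t))=t$, the speed of $\gamma_\xi$ is
$1/|\no u|(\gamma_\xi)$, and
\begin{equation}\label{polar}
\int_{B(a,\delta)}h\,|\no u|^Q\,dy
=\kappa\int_S\int_0^\infty h(\gamma_\xi(t))\,dt\,d\sigma(\xi).
\end{equation}
For a continuous $g\in W^1_{Q,\loc}(\G)$ put $g_\xi=g\circ\gamma_\xi$.
For $\sigma$-almost every $\xi$ this function is locally absolutely
continuous and $|g_\xi'|\le(|\no g|/|\no u|)\circ\gamma_\xi$. This is
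clear for smooth $g$, and follows in general by approximation
and~\eqref{polar}. Consequently,
\begin{equation}\label{ray}
\kappa\int_S\int_0^\infty|g_\xi'|^\alpha\,dt\,d\sigma
\le\int_{B(a,\delta)}|\no g|^\alpha|\no u|^{Q-\alpha}\,dy
\qquad\text{for }\alpha=1,\ Q.
\end{equation}

We also need the Trudinger inequality. It follows from D.~Jerison's
Poincar\'e inequality~\cite{Je} by \cite[Theorem~6.1]{HK}. Here $w_B$ is
the mean value of $w$ over $B$.

\begin{theorem}\label{trud}
There is $\lambda=\lambda(\G)\ge1$ such that, for every ball $B$ and
every $w\in W^1_Q(\lambda B)$ with $\|\no w\|_{L^Q(\lambda B)}\le1$,
$$\int_B\exp\big(c\,|w-w_B|^{Q/(Q-1)}\big)\,dx\le C\mes B.$$
\end{theorem}

In particular,
$\int_B|w-w_B|^Q\,dx\le C\mes B\int_{\lambda B}|\no w|^Q\,dx$ for all
$w\in W^1_Q(\lambda B)$. We fix the number $\Lambda=4\lambda$.

\subsection{Quasimeromorphic mappings}

Let $\Omega$ be $\G$ or $B(1)$, and let $f:\Omega\to\overline\G$ be a
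nonconstant $K$-quasimeromorphic mapping. Thus $f$ is continuous. On
$\Omega_0=f^{-1}(\G)$ it is open, discrete, sense-preserving and of
class $W^1_{Q,\loc}$, and its horizontal differential satisfies
$$|D_Hf(x)|:=\max_{\|X\|=1}\|D_Hf(x)X\|\le K\min_{\|X\|=1}\|D_Hf(x)X\|
\quad\text{a.e.}$$
The definition in~\cite{MV} also requires the multiplicity to be locally
essentially bounded, which we shall not use. We write $J$ for the
Jacobian and $i(x,f)\ge1$ for the local index. The following basic
properties are all that we need.

\begin{theorem}\label{basic}
The following statements hold in $\Omega_0$.
\begin{itemize}
\item[1)] $J>0$ a.e., images and preimages of null sets are null, and
for almost every $y$ all points of $f^{-1}(y)$ have index one. For
measurable $h\ge0$,
\begin{equation}\label{change}
\int_{\Omega_0}hJ\,dx=\int_\G\sum_{x\in f^{-1}(y)}h(x)\,dy .
\end{equation}
\item[2)] If $\Phi$ is Lipschitz on $\G$, then
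$\Phi\circ f\in W^1_{Q,\loc}$ and
$|\no(\Phi\circ f)|\le|D_Hf|\cdot|\no\Phi|\circ f$ a.e.
\item[3)] If $V$ is a smooth compactly supported horizontal vector field
on $\G$ and $\psi$ is Lipschitz with compact support in $\Omega_0$, then
\begin{equation}\label{piola}
\int\psi\,\big((\dv V)\circ f\big)\,J\,dx
=-\int\big\langle\no\psi,(D_Hf)^{-1}(V\circ f)\big\rangle\,J\,dx .
\end{equation}
\end{itemize}
\end{theorem}

For 1) and 2) see~\cite{V03} and \cite[Lemma~1 and Proposition~1]{UV}.
Formula~\eqref{piola} is the Piola identity, on which Reshetnyak's
theory is built. For the Heisenberg group and for two-step groups
see~\cite{Da,V07}. It is also the limit of the Stokes formula for
mollifications of $f$ and the form $i_V\,dy$, by the Approximation
Theorem of~\cite{KMX}.

The differential of $f$ is a.e.\ an automorphism that stretches
horizontal lengths by factors between $|D_Hf|/K$ and $|D_Hf|$. Hence
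\begin{equation}\label{dist}
K^{-Q}|D_Hf|^Q\le J\le|D_Hf|^Q,\qquad |(D_Hf)^{-1}|\le K/|D_Hf|.
\end{equation}

For $U\subset\Omega$ put $n(U,y)=\sum_{x\in U\cap f^{-1}(y)}i(x,f)$ and
$n(r,y)=n(B(r),y)$. The averages of~\cite{MV} are
$$\nu(r,s)=\int_Sn(r,\varphi(s,\xi))\,d\sigma(\xi),\qquad
A(r)=\frac{2Q}{\pi}\int_0^\infty\frac{\nu(r,s)\,s^{Q-1}}{1+s^{2Q}}\,ds .$$
We abbreviate $\nu(r)=\nu(r,1)$.

\section{Properties of the push-forward}

For a continuous function $\psi$ with compact support in $\Omega$ we
define
$$\psi_*(y)=\sum_{x\in f^{-1}(y)}i(x,f)\,\psi(x),\qquad y\in\G .$$
This function is continuous. Indeed, a point $y_0\in\G$ has finitely
many preimages $x_k$ in $\supp\psi$. Choose small disjoint normal
neighborhoods $U_k$ of them. For $y$ close to $y_0$ we have
$n(U_k,y)=i(x_k,f)$, and $y$ has no preimages in $\supp\psi$ outside
$\bigcup U_k$.

The Sobolev regularity of $\psi_*$ is known \cite[Theorem~C]{UV}. We
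include a proof, since we need a pointwise bound.

\begin{lemma}\label{push}
If $\psi$ is Lipschitz with compact support in $\Omega$, then
$\psi_*\in W^1_{Q,\loc}(\G)$ and
\begin{equation}\label{point}
|\no\psi_*(y)|\le K\sum_{x\in f^{-1}(y)}\frac{|\no\psi(x)|}{|D_Hf(x)|}
\qquad\text{a.e.}
\end{equation}
\end{lemma}

\begin{proof}
Let $V$ be as in~\eqref{piola}. The set $f^{-1}(\supp V)\cap\supp\psi$
is a compact subset of $\Omega_0$, so \eqref{piola} holds for our $\psi$
as well. Applying \eqref{change} to both sides, we obtain
$$\int\psi_*\dv V\,dy=-\int\Big\langle\sum_{x\in f^{-1}(y)}
\big(D_Hf(x)^{-1}\big)^T\no\psi(x),\,V(y)\Big\rangle\,dy .$$
The last sum is therefore the weak gradient of $\psi_*$, and
\eqref{dist} gives~\eqref{point}. By \eqref{change} and~\eqref{dist},
\begin{equation}\label{energy}
\int_\G\sum_{x\in f^{-1}(y)}\frac{|\no\psi(x)|^Q}{|D_Hf(x)|^Q}\,dy
\le\|\no\psi\|_Q^Q .
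\end{equation}
The number of nonzero terms is locally bounded in $y$, being dominated
by the push-forward of a continuous function. Thus
$\no\psi_*\in L^Q_\loc$.
\end{proof}

\begin{lemma}\label{root}
Let $\eta\ge0$ be Lipschitz with compact support in $\Omega$, and let
$g=((\eta^Q)_*)^{1/Q}$. Then $g$ is continuous,
$g\in W^1_{Q,\loc}(\G)$, and $\|\no g\|_Q\le K\|\no\eta\|_Q$.
\end{lemma}

\begin{proof}
Let $H(y)$ be the sum in \eqref{energy} for $\psi=\eta$. By
\eqref{point} and the H\"older inequality for sums,
$|\no(g^Q)|\le KQ\,g^{Q-1}H^{1/Q}$. Hence
$|\no(\varepsilon+g^Q)^{1/Q}|\le KH^{1/Q}$ for $\varepsilon>0$. Let
$\varepsilon\to0$ and use~\eqref{energy}.
\end{proof}

With a ball $B(a,\delta)$ we associate the Radon measure
$\mu_{a,\delta}$ on $\Omega$ defined by
$$\int\psi\,d\mu_{a,\delta}=\int_S\psi_*(\gamma_\xi(0))\,d\sigma(\xi).$$
By monotone convergence,
$\mu_{a,\delta}(U)=\int_Sn(U,\gamma_\xi(0))\,d\sigma$ for open $U$. In
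particular, $\mu_{0,s}(B(r))=\nu(r,s)$. In the notation of
Lemma~\ref{root},
\begin{equation}\label{trace}
\int\eta^Q\,d\mu_{a,\delta}=\int_Sg_\xi(0)^Q\,d\sigma(\xi).
\end{equation}

\section{Relations between averages and counting functions}

The first lemma compares the averages over two spheres.

\begin{lemma}\label{compare}
Let $\mu=\mu_{a,\delta}$ and $\mu'=\mu_{a',\delta'}$. For every
Lipschitz function $\eta\ge0$ with compact support in $\Omega$,
$$\big|\,\|\eta\|_{L^Q(\mu)}-\|\eta\|_{L^Q(\mu')}\big|
\le C_*\|\no\eta\|_Q .$$
In particular, if $s<s'$ and $\overline{B(x,s')}\subset\Omega$, then
\begin{equation}\label{balls}
\mu'(B(x,s))^{1/Q}\le\mu(B(x,s'))^{1/Q}
+C_*\Big(\frac{s'}{s'-s}\Big)^{1-1/Q}.
\end{equation}
\end{lemma}

\begin{proof}
Take $g$ from Lemma~\ref{root}. Let $b$ be its mean value over a fixed
ball containing $B(a,\delta)$ and $B(a',\delta')$. Along almost every
ray of $B(a,\delta)$,
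$$|g_\xi(0)-b|^Q\le2^Q\int_0^1\big(|g_\xi-b|^Q+|g_\xi'|^Q\big)\,dt.$$
Integrate over $S$. The function $|\no u|$ is bounded on $\{0<u<1\}$, so
\eqref{polar}, \eqref{ray} and the Poincar\'e inequality give
$$\int_S|g_\xi(0)-b|^Q\,d\sigma\le C_*\|\no g\|_Q^Q
\le C_*\|\no\eta\|_Q^Q .$$
Since $\sigma(S)=1$, formula \eqref{trace} shows that
$\|\eta\|_{L^Q(\mu)}$ differs from $b$ by at most $C_*\|\no\eta\|_Q$.
The same is true of $\|\eta\|_{L^Q(\mu')}$. For \eqref{balls}, take the
cut-off function and use~\eqref{cut}.
\end{proof}

For the rest of this section we fix $B(a,\delta)$ and write
$$\mu=\mu_{a,\delta},\qquad v=u\circ f,\qquad
F=|D_Hf|\cdot|\no u|\circ f,$$
with $v=F=0$ outside $f^{-1}(B(a,\delta))$. The second lemma compares
the average with the number of $a$-points.

\begin{lemma}\label{flux}
If $\psi$ is Lipschitz with compact support in $\Omega$, then
$$\int\psi\,d\mu-\psi_*(a)\le C\int|\no\psi|\,F^{Q-1}\,dx .$$
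\end{lemma}

\begin{proof}
Put $g=\psi_*$. Since $g_\xi(t)\to g(a)$ as $t\to\infty$, the left-hand
side is at most $\int_S\int_0^\infty|g_\xi'|\,dt\,d\sigma$. By
\eqref{ray}, \eqref{point} and~\eqref{change}, this does not exceed
$$\frac1\kappa\int_{B(a,\delta)}|\no g|\,|\no u|^{Q-1}\,dy
\le\frac K\kappa\int_{f^{-1}(B(a,\delta))}
|\no\psi|\,\big(|\no u|\circ f\big)^{Q-1}\frac{J}{|D_Hf|}\,dx .$$
It remains to use $J\le|D_Hf|^Q$.
\end{proof}

The third lemma bounds $F$ in terms of the average. Its constant does
not depend on $a$ or $\delta$.

\begin{lemma}\label{local}
Let $B$ be a ball of radius $\rho$ with
$\overline{\Lambda B}\subset\Omega$. If
$\mes\big(B\cap f^{-1}(B(a,\delta))\big)\le\frac12\mes B$, then
$$\int_{2B}F^{Q-1}\,dx\le C\rho\,\mu(\Lambda B).$$
\end{lemma}

\begin{proof}
Take $L>0$ with $L^{Q-1}>\mu(\Lambda B)$. Let $\eta$ be the cut-off
function of $2\lambda B\subset\Lambda B$, so that $\|\no\eta\|_Q\le C$,
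and take $g$ from Lemma~\ref{root}. Since
$g_\xi(t)\le g_\xi(0)+\int_0^t|g_\xi'|$, the classical Hardy inequality
gives
$$\int_0^\infty\frac{g_\xi(t)^Q}{(L+t)^Q}\,dt
\le CL^{1-Q}g_\xi(0)^Q+C\int_0^\infty|g_\xi'|^Q\,dt .$$
By \eqref{trace} and~\eqref{ray}, the integral of the right-hand side
over $S$ is at most $CL^{1-Q}\mu(\Lambda B)+C\|\no\eta\|_Q^Q\le C$.
Using \eqref{dist}, \eqref{change} and~\eqref{polar}, we conclude that
\begin{equation}\label{logest}
\int_{2\lambda B}\frac{F^Q}{(L+v)^Q}\,dx
\le K^Q\int_{B(a,\delta)}\frac{g^Q\,|\no u|^Q}{(L+u)^Q}\,dy\le C.
\end{equation}

For $k>0$ let $w=\min\{k,\ln(1+v/L)\}$. This is the composition of $f$
with a compactly supported Lipschitz function, so it vanishes near
$f^{-1}(\infty)$. By Theorem~\ref{basic} it belongs to
$W^1_{Q,\loc}(\Omega)$, and $|\no w|\le F/(L+v)$. Thus
$\|\no w\|_{L^Q(2\lambda B)}\le C$ by~\eqref{logest}. Moreover, $w=0$ on
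at least half of $B$. Theorem~\ref{trud}, applied to the ball $2B$,
therefore gives first $w_{2B}\le C$ and then
$\int_{2B}e^{Q(Q-1)w}\,dx\le C\rho^Q$. Letting $k\to\infty$, we obtain
$$\int_{2B}(L+v)^{Q(Q-1)}\,dx\le CL^{Q(Q-1)}\rho^Q .$$
By the H\"older inequality and~\eqref{logest},
$$\int_{2B}F^{Q-1}
\le\Big(\int_{2B}\frac{F^Q}{(L+v)^Q}\Big)^{1-\frac1Q}
\Big(\int_{2B}(L+v)^{Q(Q-1)}\Big)^{\frac1Q}\le C\rho L^{Q-1}.$$
Now let $L^{Q-1}$ decrease to $\mu(\Lambda B)$.
\end{proof}

\section{Auxiliary statements for the proof of the main theorem}

Each term in \eqref{defect} is at most $1$, so we may leave out the
value $\infty$ at the cost of adding $1$ to the constant. Fix distinct
points $a_1,\ldots,a_q\in\G$ and a number $\delta>0$ such that the balls
$B(a_j,\delta)$ are disjoint. Write $\mu_j$ and $F_j$ for the measure
and the function associated with $B(a_j,\delta)$.

\subsection{Covering of the ball $B(r-h)$}

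\begin{definition}
Let $0<h\le r/4$ and $\overline{B(r)}\subset\Omega$. Balls
$B_i=B(x_i,\rho_i)$, $i=1,\ldots,p$, form an \emph{$(r,h)$-covering} if
\begin{itemize}
\item[(a)] they cover $B(r-h)$, and $2\Lambda B_i\subset B(r)$ for all
$i$;
\item[(b)] each ball $2\Lambda B_i$ meets at most $M$ of the balls
$2\Lambda B_k$;
\item[(c)] if $2B_i\not\subset B(r-h)$, then $\Lambda B_i$ lies in the
ring $R=B(r-h/2)\setminus B(r-2h)$.
\end{itemize}
Here $M$ is a sufficiently large constant depending only on $\G$.
\end{definition}

There is always an $(r,h)$-covering with
\begin{equation}\label{number}
p\le C(r/h)^Q .
\end{equation}
Indeed, take all radii equal to $\rho=h/(2\Lambda)$, and let the centers
form a maximal $\rho$-separated subset of $B(r-h)$. Then (a) is clear.
The balls $\frac12B_i$ are disjoint, so a comparison of volumes gives
(b) and~\eqref{number}. In (c) we have $r-h-2\rho<|x_i|<r-h$, while
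$\Lambda\rho=h/2$ and $2\rho\le h/4$.

\subsection{The main inequality}

\begin{proposition}\label{main}
For every $(r,h)$-covering,
\begin{equation}\label{mainineq}
\sum_{j=1}^q\big(\mu_j(B(r-h))-n(r,a_j)\big)_+
\le C\sum_{i=1}^p\max_j\mu_j(\Lambda B_i)+C\sum_{j=1}^q\mu_j(R).
\end{equation}
\end{proposition}

\begin{proof}
Call $B_i$ \emph{bad for $j$} if $f^{-1}(B(a_j,\delta))$ occupies more
than half of its measure, and \emph{good for $j$} otherwise. These
preimages are disjoint, so each ball is bad for at most one $j$.

Fix $j$, and let $G_j$ be the union of the balls that are good for $j$.
Let $\eta_i$ be the cut-off function of $B_i\subset2B_i$, and put
$$\psi=\max\{\eta_i:\ B_i\text{ is good for }j\},$$
with $\psi=0$ if there are no good balls. Then $0\le\psi\le1$, $\psi=1$
on $G_j$, and $\psi=0$ outside $B(r)$. Hence $\psi_*(a_j)\le n(r,a_j)$.
The gradient of $\psi$ vanishes on $G_j$, and at almost every other
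point it is zero or equals one of the gradients $\no\eta_i$ with $B_i$
good. Therefore
$$|\no\psi|\le C\sum_{i\in I_j}\rho_i^{-1}\chi_{2B_i},\qquad
I_j=\{i:\ B_i\text{ is good for }j,\ 2B_i\not\subset G_j\}.$$
Lemmas~\ref{flux} and~\ref{local} now give
$$\mu_j(G_j)-n(r,a_j)\le C\sum_{i\in I_j}\frac1{\rho_i}
\int_{2B_i}F_j^{Q-1}\,dx\le C\sum_{i\in I_j}\mu_j(\Lambda B_i).$$
The rest of $B(r-h)$ is covered by the bad balls, so
\begin{equation}\label{onej}
\big(\mu_j(B(r-h))-n(r,a_j)\big)_+
\le\sum_{B_i\text{ bad for }j}\mu_j(B_i)
+C\sum_{i\in I_j}\mu_j(\Lambda B_i).
\end{equation}

We sum \eqref{onej} over $j$ and count how often an index $i$ occurs. In
the first sum on the right it occurs at most once. Suppose that
$2B_i\subset B(r-h)$ and $i\in I_j$. A point of $2B_i\setminus G_j$ lies
in some ball $B_k$, which must be bad for $j$. By (b) there are at most
$M$ balls $B_k$ meeting $2B_i$, and each is bad for at most one $j$.
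Thus $i$ belongs to at most $M$ of the sets $I_j$. All these terms
together are bounded by the first term on the right of~\eqref{mainineq}.
The indices $i$ with $2B_i\not\subset B(r-h)$ contribute at most
$CM\mu_j(R)$ for each $j$, by (b) and~(c).
\end{proof}

\begin{corollary}\label{cor}
Let $r$ run through a sequence. Suppose that for each $r$ we have a
number $h$ and an $(r,h)$-covering by $p$ balls such that
\begin{equation}\label{regular}
\frac{\nu(r-3h)}{\nu(r)}\to1,\qquad\frac{p+(r/h)^{Q-1}}{\nu(r)}\to0 .
\end{equation}
Then $\limsup\sum_{j=1}^q\big(1-n(r,a_j)/\nu(r)\big)_+\le C$ along this
sequence.
\end{corollary}

\begin{proof}
We compare each $\mu_j$ with $\mu_{0,1}$ by means of~\eqref{balls}.
First,
$$\max_j\mu_j(\Lambda B_i)\le2^Q\mu_{0,1}(2\Lambda B_i)+C_* .$$
By (a) and (b), the sum of these numbers over $i$ is at most
$$2^QM\nu(r)+C_*p=(2^QM+o(1))\,\nu(r).$$
Next, for $r-2h\le s\le r-h/2$,
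$$\nu(r-3h)^{1/Q}-C_*(r/h)^{1-1/Q}\le\mu_j(B(s))^{1/Q}
\le\nu(r)^{1/Q}+C_*(r/h)^{1-1/Q}.$$
By \eqref{regular}, it follows that $\mu_j(B(r-h))=(1+o(1))\nu(r)$ and
$\mu_j(R)=o(\nu(r))$ for each $j$. Insert these estimates into
\eqref{mainineq} and divide by $\nu(r)$.
\end{proof}

\section{Proof of Theorem~\ref{T1}}

Here $\Omega=\G$. The function $\nu$ is finite and nondecreasing. We
distinguish two cases.

{\sc 1st case}: $\nu(r)\to\infty$. For $k\ge2$ put
$r_k=\inf\{r:\nu(r)\ge k^{2Q+1}\}$, and let
$$E=[1,\infty)\cap\bigcup_{k\ge2}\Big[r_k,\ \frac{r_k}{1-3k^{-2}}\Big].$$
This set does not depend on the points $a_j$, and
$$\int_E\frac{dr}r\le\sum_{k\ge2}\ln\frac1{1-3k^{-2}}<\infty .$$
For a large $r\notin E$ choose $k$ with
$k^{2Q+1}\le\nu(r)<(k+1)^{2Q+1}$, and put $h=r/k^2$. Since $r\ge r_k$
and $r\notin E$, we have $r-3h>r_k$. Hence
$$\nu(r-3h)\ge k^{2Q+1}\ge\Big(\frac k{k+1}\Big)^{2Q+1}\nu(r),\qquad
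\Big(\frac rh\Big)^Q=k^{2Q}\le\frac{\nu(r)}k .$$
As $r\to\infty$, also $k\to\infty$. So the coverings \eqref{number}
satisfy \eqref{regular}, and Corollary~\ref{cor} gives~\eqref{defect}.

{\sc 2nd case}: $\nu(r)\to m<\infty$. We take $E=\emptyset$. For $T>1$
the function
$$\eta(x)=\min\Big\{1,\frac{\ln^+(T^2/|x|)}{\ln T}\Big\}$$
equals $1$ on $B(T)$, and $\|\no\eta\|_Q^Q=\kappa(\ln T)^{1-Q}$
by~\eqref{polar}. Letting $T\to\infty$ in Lemma~\ref{compare}, we see
that all the measures $\mu_{a,\delta}$ have the same total mass $m$.
Since $f$ is open on $\Omega_0$, its image contains a sphere, and so
$m\ge1$.

Apply Proposition~\ref{main} with $h=r/4$ and the
covering~\eqref{number}. Now $p\le C$, so the first sum on the right of
\eqref{mainineq} is at most $Cm$. As $r\to\infty$,
$$\mu_j(R)\le\mu_j(\G\setminus B(r/2))\to0,\qquad\mu_j(B(r-h))\to m .$$
Thus $\sum_j(\nu(r)-n(r,a_j))_+\le Cm+o(1)$. Dividing by $\nu(r)$, we
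obtain~\eqref{defect}. Theorem~\ref{T1} is proved.\qed

\section{Proof of Theorem~\ref{T2}}

Here $\Omega=B(1)$. We restate the growth condition, reduce the number
of balls in the covering, and construct the exceptional set.

\subsection{The growth condition}
Let $r'=(1+r)/2$, let $\eta$ be the cut-off function of
$B(r)\subset B(r')$, and take $g$ from Lemma~\ref{root}. We apply
\eqref{ray} to the ball $B(0,\max\{1,s\})$ and use the H\"older
inequality on the interval $0\le t\le|\ln s|$. This gives
$$\|\eta\|_{L^Q(\mu_{0,s})}\le\|\eta\|_{L^Q(\mu_{0,1})}
+C|\ln s|^{1-1/Q}\|\no\eta\|_Q .$$
Hence $\nu(r,s)\le C\nu(r')+C|\ln s|^{Q-1}(1-r)^{1-Q}$ by~\eqref{cut}.
Integrating in $s$, we get $A(r)\le C\nu(r')+C(1-r)^{1-Q}$. The
hypothesis of the theorem therefore implies
\begin{equation}\label{growth}
\limsup_{r\to1}\,(1-r)\,\nu(r)^{1/(Q-1)}=\infty .
\end{equation}

\subsection{A Whitney covering}
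For $r<1$ there is an $(r,h)$-covering with $p\le Ch^{1-Q}$. To see
this, put $\rho(x)=(r-|x|)/(4\Lambda)$. The Vitali covering lemma gives
finitely many balls $B_i=B(x_i,\rho(x_i))$, with $x_i\in B(r-h)$, that
cover $B(r-h)$ and for which the balls $\frac15B_i$ are disjoint. On
$2\Lambda B_i$ the ratio $(r-|x|)/(r-|x_i|)$ lies between $1/2$ and
$3/2$. This proves (a). It also shows that two of the balls
$2\Lambda B_i$ can meet only if their radii are comparable, and (b)
follows by comparing volumes. In (c) we have $h<r-|x_i|<8h/7$, so that
$3h/4<r-|x|<10h/7$ on $\Lambda B_i$. Finally,
$$p\le C\sum_i\int_{\frac15B_i}\frac{dx}{(r-|x|)^Q}
\le C\int_{B(r-h/2)}\frac{dx}{(r-|x|)^Q}\le Ch^{1-Q}.$$

\subsection{Construction of the exceptional set}
By \eqref{growth} we can choose numbers $t_k\in[1/2,1)$, $k\ge2$, with
$$1-t_{k+1}\le\frac{1-t_k}k,\qquad(1-t_k)\,\nu(t_k)^{1/(Q-1)}\ge k^3 .$$
For integers $l\ge0$ put
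$$N_{k,l}=(1+1/k)^l\,\nu(t_k),\qquad h_{k,l}=kN_{k,l}^{-1/(Q-1)},$$
and let $r_{k,l}=\inf\{r\in[t_k,1):\nu(r)\ge N_{k,l}\}$. Define
$$E=\bigcup_{k\ge2}\Big([t_k,t_{k+1})\cap
\bigcup_{l\ge0}[r_{k,l},\,r_{k,l}+3h_{k,l}]\Big).$$
Summing a geometric series, we find
$$\sum_lh_{k,l}\le Ck^2\nu(t_k)^{-1/(Q-1)}\le C(1-t_k)/k .$$
Together with $1-t_{k+1}\le(1-t_k)/k$, this gives
$\mes_1(E\cap[t_k,1))\le C(1-t_k)/k$. So $E$ has lower density zero
at~$1$.

Let $r\in[t_k,t_{k+1})\setminus E$. Choose $l$ with
$N_{k,l}\le\nu(r)<N_{k,l+1}$, and put $h=h_{k,l}$. Then
$r-3h>r_{k,l}\ge1/2$. In particular $h\le r/4$, and
$$\nu(r-3h)\ge N_{k,l}\ge\frac k{k+1}\,\nu(r),\qquad
h^{1-Q}\le k^{1-Q}\,\nu(r).$$
Thus the Whitney coverings satisfy \eqref{regular} as $r\to1$ outside
$E$, and Corollary~\ref{cor} completes the proof.\qed

\end{document}
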